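\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Flux, curvature and the topological complexity of symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grant and Mescher showed that symplectically atoroidal manifolds have topological complexity twice their dimension. We remove the atoroidality hypothesis: the topological complexity of any symplectically aspherical manifold falls short of twice the dimension by at most the rank of the pairing given by the areas of tori, and this bound is sharp. We prove it for all sequential topological complexities, and relative to a map to a non-positively curved manifold. As a result, topological complexity is maximal for certain symplectic manifolds having no atoroidal $c$-symplectic class, and for every manifold dominating a closed oriented locally symmetric space of non-compact type. We also answer a question of Neofytidis by exhibiting closed aspherical manifolds with centerless fundamental group and non-maximal topological complexity.
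\end{abstract}

\maketitle

\section{Introduction}

Let $PX$ be the space of paths in a space $X$. For $r\geq 2$, let $e_r:PX\to X^r$ evaluate a path at the times $0,\frac1{r-1},\dots,1$. The \emph{$r$-th topological complexity} $\TC_r(X)$ is the least $s$ such that $X^r$ is a union of $s+1$ open sets over each of which $e_r$ has a continuous section. The number $\TC(X)=\TC_2(X)$ was introduced by M.~Farber \cite{Far03} in his study of motion planning, and the others by Y.~Rudyak \cite{Rud}. For a connected CW complex one has $\TC_r(X)\leq r\dim X$, see \cite{BGRT}, and it is a basic problem to decide when this bound is attained.

This article is concerned with that problem for symplectic manifolds. Manifolds are smooth, connected and without boundary, unless stated otherwise. A closed $2$-form $\omega$ on $M$ is \emph{aspherical} if it integrates to zero over every smooth map $S^2\to M$, and \emph{atoroidal} if the same holds for $T^2$. The pair $(M,\omega)$ is \emph{$c$-symplectic} if $M$ is closed of dimension $2n$ and $[\omega]^n\neq0$. Our starting point is a theorem of M.~Grant and S.~Mescher.

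\begin{theorem}[{\cite[Theorem 1.2]{GM}}]\label{ThmGM}
If $(M,\omega)$ is $c$-symplectic and $\omega$ is atoroidal, then $\TC(M)=2\dim M$.
\end{theorem}

L.~Sandrock and T.~Schick \cite{SS} repaired a step in the proof and extended the result to CW complexes and to other coefficient fields. R.~Orita \cite{Ori} applied it to monotone symplectic manifolds, and Mescher \cite{Mes} and C.~Neofytidis \cite{Neo} obtained estimates from analogous classes of higher degree. All of these arguments need a class that vanishes on every torus, or on every product with a circle. We measure instead how much can be lost when there are tori of non-zero area.

Let $\omega$ be aspherical and let $z,g\in\pi_1(M)$ commute. Choose a smooth map $h:T^2\to M$ taking the standard generators to $z$ and $g$, and put
$$\tau(z,g)=\int_{T^2}h^*\omega .$$
Any two choices of $h$ differ by a sphere, so $\tau$ is well defined. It is antisymmetric, and $\tau(\,\cdot\,,g)$ is a homomorphism on the centralizer of $g$. The \emph{flux rank} $\rho(\omega)$ is the supremum of the ranks of the matrices $(\tau(z_a,g_b))_{a,b}$, taken over all finite families in $\pi_1(M)$ such that every $z_a$ commutes with every $g_b$. Thus $\rho(\omega)=0$ if and only if $\omega$ is atoroidal.

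\begin{theorem}\label{ThmFlux}
If $(M,\omega)$ is $c$-symplectic and $\omega$ is aspherical, then
$$\TC(M)\geq 2\dim M-\rho(\omega).$$
\end{theorem}

We do not claim equality in general, but it occurs for every even value of $\rho(\omega)$. It holds for instance for the Kodaira--Thurston manifold, which Orita \cite{Ori} notes is beyond the reach of the atoroidal method.

Theorem \ref{ThmFlux} is a special case of our main result, in which a map to a non-positively curved manifold takes over part of the role of $\omega$. Call a closed oriented Riemannian manifold $N$ \emph{admissible} if its sectional curvature is non-positive and some point of $N$ lies on no closed geodesic. Closed geodesics are understood to be periodic and non-constant, so the one-point manifold is admissible. Given $f:M\to N$, define $\rho(\omega,f)$ in the same way as $\rho(\omega)$, but use only those families for which the elements $f_*g_b$ have trivial common centralizer in $\pi_1(N)$. (If there are none, put $\rho(\omega,f)=0$.) Then $\rho(\omega,f)\leq\rho(\omega)$, with equality if $N$ is a point.

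\begin{theorem}\label{ThmMain}
Let $N$ be an admissible $k$-manifold with volume form $\nu$, let $f:M\to N$ be a smooth map, and let $\omega$ be an aspherical closed $2$-form on $M$. If $n\geq0$ and $[f^*\nu\wedge\omega^n]\neq0$ in $H^{k+2n}(M;\RR)$, then
$$\TC_r(M)\geq r(k+2n)-\rho(\omega,f)\qquad\text{for all } r\geq2 .$$
In particular, if $\dim M=k+2n$ and $\rho(\omega,f)=0$, then $\TC_r(M)=r\dim M$.
\end{theorem}

Theorem \ref{ThmGM} is the case $r=2$, $k=0$, $\rho(\omega)=0$. The last assertion also applies to closed symplectic manifolds on which no atoroidal class is $c$-symplectic, see Example \ref{ExKuga}. Since $M$ need not be compact, the theorem carries over to finite complexes by homotopy invariance. It therefore contains the result of \cite{SS} for finite complexes and real coefficients; we do not treat positive characteristic. The case $n=0$ gives the following.

\begin{cor}\label{CorNPC}
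Let $N$ be a closed oriented manifold of non-positive sectional curvature, and assume one of the following:
\begin{enumerate}
\item the Ricci curvature is negative definite at some point;
\item the Euler characteristic of $N$ is non-zero;
\item the metric is real analytic and $\tilde N$ has no Euclidean de Rham factor.
\end{enumerate}
If a closed oriented manifold $M$ admits a map of non-zero degree to $N$, then $\TC_r(M)=r\dim M$ for all $r\geq2$.
\end{cor}

This covers all closed oriented locally symmetric spaces of non-compact type, of any rank, and their connected sums with arbitrary closed oriented manifolds. Maximality was known in the Hermitian case by \cite{GM}. It was also known for torsion-free hyperbolic groups other than $\ZZ$ by A.~Dranishnikov \cite{Dra}, and for certain toral relatively hyperbolic groups by S.~Hughes and K.~Li \cite{HL}. For more general aspherical spaces, the lower bounds of \cite{FM,EFMO} fall short of the maximum by the cohomological dimension of a centralizer. Neofytidis \cite[Corollary 1.3]{Neo} proved maximality for connected sums with a negatively curved $4$-manifold having $b_2\neq0$. To our knowledge the corollary is new already for compact quotients of $SL_3(\RR)/SO(3)$.

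Neofytidis \cite[Section 5]{Neo} asks whether $\TC$ is maximal for every closed aspherical manifold with centerless fundamental group. The answer is no, and the examples show that admissibility cannot be weakened to the absence of a Euclidean factor.

\begin{prop}\label{PropCounter}
For each $m\geq7$ there is a closed oriented $m$-manifold $N$ of non-positive sectional curvature such that $\tilde N$ has no Euclidean factor, $\pi_1(N)$ has trivial center, and $\TC(N)\leq m+6<2m$.
\end{prop}

The proof of Theorem \ref{ThmMain} uses the action of $\pi^r$ on the cosets of its diagonal subgroup, where $\pi=\pi_1(M)$. The relevance of this action and of its stabilizers, which are centralizers, is known from \cite{FM,FGLO,Dra,EFMO}. The primitives of Section \ref{SecFlux} are finite-dimensional counterparts of the $1$-form on the path space used in \cite{GM}. We add two ingredients. The first is a Koszul complex, which replaces the cohomology of each stabilizer by an exterior algebra on its flux classes. The second is a minimization argument, in the spirit of the barycenter method of \cite{BCG}, which moves the volume class of $N\times N$ away from all non-trivial stabilizers.

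Section \ref{SecDouble} sets up a double complex whose filtration bounds $\TC_r$ from below. Section \ref{SecFlux} locates the powers of $\omega$ in this filtration. Section \ref{SecVol} does the same for $\nu$ and completes the proof of Theorem \ref{ThmMain}. Section \ref{SecAppl} contains computations and the proofs of Corollary \ref{CorNPC} and Proposition \ref{PropCounter}.

\section{Topological complexity and an equivariant double complex}\label{SecDouble}

Fix $r\geq2$ and a manifold $M$, whose fundamental group $\pi$ acts on the universal cover $\tilde M$ by deck transformations. Put $G=\pi^r$, let $\Delta\subset G$ be the diagonal subgroup and let $X=G/\Delta$. We identify forms on $M^r$ with $G$-invariant forms on $\tilde M^r$.

A \emph{$p$-simplex} is a tuple $\sigma=(x_0,\dots,x_p)\in X^{p+1}$, its \emph{faces} are its non-empty subtuples, and $G_\sigma$ is its stabilizer. After a translation, any simplex takes the \emph{normal form}
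\begin{equation}\label{normal}
x_0=\Delta,\qquad x_b=(1,g_{b2},\dots,g_{br})\Delta\quad(1\leq b\leq p),
\end{equation}
and then
\begin{equation}\label{stab}
G_\sigma=\{(z,\dots,z)\mid z\in\pi\text{ commutes with all }g_{bj}\}.
\end{equation}

\subsection*{The double complex}
Let $D^{p,q}(M)$ be the space of maps $c:X^{p+1}\to\Omega^q(\tilde M^r)$ with $g^*c(g\sigma)=c(\sigma)$ for all $g\in G$. As in the \v Cech--de Rham complex \cite[\S8, \S14]{BT}, put
\begin{align*}
(\delta c)(x_0,\dots,x_{p+1})&=\sum_i(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_{p+1}),\qquad \dd=\delta+(-1)^pd,\\
(c\cdot c')(x_0,\dots,x_{p+p'})&=(-1)^{qp'}c(x_0,\dots,x_p)\wedge c'(x_p,\dots,x_{p+p'})
\end{align*}
for $c\in D^{p,q}(M)$ and $c'\in D^{p',q'}(M)$. The total complex $D(M)$ is a differential graded algebra. It contains $\Omega^*(M^r)$ as the subalgebra of constant maps in $D^{0,*}(M)$, and it is filtered by
$$F^s=\bigoplus_{p\geq s}D^{p,*}(M).$$
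A smooth map $f:M\to N$ with an equivariant lift $\tilde f$ induces a homomorphism $f^*:D(N)\to D(M)$, given by $(f^*c)(\sigma)=(\tilde f^r)^*c(f_*\sigma)$.

The next statement plays the part of the usual estimate by $\TC$-weight.

\begin{prop}\label{PropWeight}
Let $\eta$ be a closed form on $M^r$ which is not exact. If $\eta$ is cohomologous in $D(M)$ to a cocycle in $F^s$, then $\TC_r(M)\geq s$.
\end{prop}

\begin{proof}
Suppose that $M^r$ is covered by open sets $U_1,\dots,U_s$ with sections of $e_r$. Let $y\in\tilde M^r$ lie over a point of $U_i$, and lift the path assigned to that point to a path $\tilde\gamma$ in $\tilde M$. Then $y=g\cdot e_r(\tilde\gamma)$ for a unique $g\in G$, and the coset $x_i(y)=g\Delta$ does not depend on the lift. The resulting map $x_i$ from the preimage of $U_i$ to $X$ is locally constant and $G$-equivariant.

Given $c\in D^{p,q}(M)$ and $i_0<\dots<i_p$, consider the form which equals $c(x_{i_0}(y),\dots,x_{i_p}(y))$ near each point $y$ over $U_{i_0}\cap\dots\cap U_{i_p}$. It is $G$-invariant, so it descends to this intersection. This defines a map of double complexes from $D(M)$ to the \v Cech--de Rham complex of the cover, which is compatible with the maps from $\Omega^*(M^r)$. It vanishes on $F^s$, because there are only $s$ indices. Hence $\eta$ is a coboundary in the \v Cech--de Rham complex. By \cite[Proposition 8.8]{BT} it is exact, a contradiction.
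\end{proof}

We will move cocycles along the filtration by the following standard device.

\begin{lemma}\label{LemStair}
Let $B^{*,*}$ be a first quadrant double complex with $H^q(B^{p,*},d)=0$ for all $p$ and all $q>\rho$, where $\rho\geq0$. Then each cocycle of total degree $t$ is cohomologous to a cocycle in $\bigoplus_{p\geq t-\rho}B^{p,*}$.
\end{lemma}

\begin{proof}
The non-zero component with least $p$ is $d$-closed. If $p<t-\rho$ it is $d$-exact, and subtracting a coboundary increases this least $p$. Now repeat.
\end{proof}

\section{The filtration of the powers of an aspherical form}\label{SecFlux}

In this section $\omega$ is an aspherical closed $2$-form on $M$. For $2\leq j\leq r$ we put
$$\bar\omega_j=\pr_j^*\omega-\pr_1^*\omega\in\Omega^2(M^r).$$
For $x=g\Delta\in X$, let $\tilde M_x\subset\tilde M^r$ be the translate of the diagonal by $g$. We first choose primitives of $\bar\omega_j$ and compute the periods of their differences.

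\begin{prop}\label{PropPrim}
There are forms $\beta_{j,x}\in\Omega^1(\tilde M^r)$, for $x\in X$, such that $d\beta_{j,x}=\bar\omega_j$, such that $g^*\beta_{j,gx}=\beta_{j,x}$ for $g\in G$, and such that the pullback of $\beta_{j,x}$ to $\tilde M_x$ is zero.
\end{prop}

\begin{proof}
Let $\hat M=\tilde M^r/\Delta$. The diagonal gives a map $\iota:M\to\hat M$ inducing an isomorphism of fundamental groups. Apply Hopf's exact sequence $\pi_2(Y)\to H_2(Y)\to H_2(\pi_1Y)\to0$ to $Y=M$ and $Y=\hat M$. It shows that $H_2(\hat M)$ is generated by $\iota_*H_2(M)$ and spherical classes. The form $\bar\omega_j$ vanishes on both, so $\bar\omega_j=d\beta$ on $\hat M$.

Since $\iota^*\bar\omega_j=0$, the form $\iota^*\beta$ is closed. Replacing $\beta$ by $\beta-\pr_1^*\iota^*\beta$, we may assume that $\iota^*\beta=0$. Lift $\beta$ to a $\Delta$-invariant form on $\tilde M^r$ and set $\beta_{j,g\Delta}=(g^{-1})^*\beta$.
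\end{proof}

\begin{prop}\label{PropPeriod}
Let $x=(1,g_2,\dots,g_r)\Delta$, and let $z\in\pi$ commute with $g_2,\dots,g_r$. Let $\gamma$ be a smooth path in $\tilde M$ with $\gamma(1)=z\gamma(0)$, and let $\bar\gamma=(\gamma,\dots,\gamma)$. Then
$$\int_{\bar\gamma}(\beta_{j,x}-\beta_{j,\Delta})=\tau(z,g_j).$$
\end{prop}

\begin{proof}
We may take $\gamma$ to be constant near its ends. Since $\tilde M$ is simply connected and $z$ commutes with $g_i$, there are smooth maps $T_i:[0,1]^2\to\tilde M$, for $2\leq i\leq r$, with
$$T_i(u,0)=\gamma(u),\qquad T_i(u,1)=g_i\gamma(u),\qquad T_i(1,t)=zT_i(0,t).$$
Put $T(u,t)=(\gamma(u),T_2(u,t),\dots,T_r(u,t))$. The first coordinate factors through an interval, so
$$\int T^*\bar\omega_j=\int T_j^*\omega=\tau(z,g_j).$$
By Stokes' theorem this is the integral of $T^*\beta_{j,x}$ over the boundary of the square. The sides $u=0$ and $u=1$ cancel, as $(z,\dots,z)$ fixes $x$. The side $t=1$ maps to $\tilde M_x$ and contributes nothing. The remaining side gives $\int_{\bar\gamma}\beta_{j,x}$. Finally $\int_{\bar\gamma}\beta_{j,\Delta}=0$, since $\bar\gamma$ lies in $\tilde M_\Delta$.
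\end{proof}

Now let $f:M\to N$ be any smooth map and put $\Gamma=\pi_1(N)$. Call a simplex $\sigma$ \emph{regular} if $f_*\sigma$ has trivial stabilizer in $\Gamma^r$, and \emph{singular} otherwise. Faces of singular simplices are singular. By \eqref{stab}, a simplex in normal form is regular exactly when the elements $f_*g_{bj}$ have trivial common centralizer in $\Gamma$.

\begin{theorem}\label{ThmFilt}
Assume that $\rho=\rho(\omega,f)$ is finite. Let $a\in D^{s,0}(M)$ be a $\dd$-cocycle which vanishes on all singular simplices. Then each product $a\cdot\bar\omega_{j_1}\cdots\bar\omega_{j_l}$ is cohomologous to a cocycle in $F^{s+2l-\rho}$.
\end{theorem}

\begin{proof}
We lift the product to a smaller double complex, to which Lemma \ref{LemStair} applies.

For a simplex $\sigma$, let $\Theta_\sigma\subset\Omega^1(\tilde M^r)$ be the span of the forms $\beta_{j,x}-\beta_{j,x'}$, where $x,x'$ are vertices of $\sigma$ and $2\leq j\leq r$. This is a finite-dimensional space of closed $G_\sigma$-invariant forms. Let $L_\sigma$ be the space of $G_\sigma$-invariant smooth functions $h$ on $\tilde M^r$ with $dh\in\Theta_\sigma$. Consider the free graded commutative algebra
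$$A_\sigma=\Sym(L_\sigma)\otimes\Lambda(\Theta_\sigma),$$
with $L_\sigma$ in degree $0$ and $\Theta_\sigma$ in degree $1$. Its differential is the derivation which equals $d$ on $L_\sigma$ and vanishes on $\Theta_\sigma$. Multiplying out gives a homomorphism of differential graded algebras $A_\sigma\to\Omega^*(\tilde M^r)$.

We claim that
\begin{equation}\label{vanish}
H^q(A_\sigma)=0\qquad\text{if $\sigma$ is regular and $q>\rho$.}
\end{equation}
The kernel of $d$ on $L_\sigma$ consists of the constants. Choose complements $L_\sigma=\RR\oplus L'$ and $\Theta_\sigma=dL'\oplus V$. Then
$$A_\sigma\cong\Sym(\RR)\otimes\big(\Sym(L')\otimes\Lambda(dL')\big)\otimes\Lambda(V).$$
The outer factors have zero differential. The middle one is the polynomial de Rham complex of a vector space, whose cohomology is $\RR$ in degree $0$. So $H^q(A_\sigma)=0$ for $q>\dim V$.

Since $\tilde M^r$ is simply connected, the period map
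$$\Theta_\sigma\to\Hom(G_\sigma,\RR),\qquad\theta\mapsto\Big(g\mapsto\int_y^{gy}\theta\Big),$$
is independent of $y$ and has kernel $dL_\sigma$. Thus $V$ is isomorphic to its image. To compute the image we may translate $\sigma$ into the normal form \eqref{normal}. By Proposition \ref{PropPeriod}, the image is spanned by the functions $\tau(\,\cdot\,,g_{bj})$ on the common centralizer of the $g_{bj}$. If $\sigma$ is regular, this span has dimension at most $\rho$ by the definition of $\rho(\omega,f)$. This proves \eqref{vanish}.

Next we assemble the algebras $A_\sigma$. If $\sigma'$ is a face of $\sigma$, then $\Theta_{\sigma'}\subset\Theta_\sigma$ and $G_\sigma\subset G_{\sigma'}$. Hence $L_{\sigma'}\subset L_\sigma$ and $A_{\sigma'}\subset A_\sigma$. Pullback by $g\in G$ gives an isomorphism $g^*:A_{g\sigma}\to A_\sigma$, which is the identity for $g\in G_\sigma$. Let $A^{p,q}$ be the space of families $c(\sigma)\in A^q_\sigma$, indexed by the $p$-simplices, with $g^*c(g\sigma)=c(\sigma)$. The formulas of Section \ref{SecDouble} make $A$ a differential graded algebra, and multiplying out gives a homomorphism $A\to D(M)$ preserving bidegrees.

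The families vanishing on all singular simplices form a differential ideal $A_\reg\subset A$. Its column $A^{p,*}_\reg$ is a product of complexes $A_\sigma$, one for each orbit of regular $p$-simplices. By \eqref{vanish}, the columns have no cohomology in degrees above $\rho$.

The formula $\theta_j(x_0,x_1)=\beta_{j,x_1}-\beta_{j,x_0}$ defines a cocycle $\theta_j\in A^{1,1}$. The map $\beta_j:x\mapsto\beta_{j,x}$ lies in $D^{0,1}(M)$, and $\dd\beta_j=\theta_j+\bar\omega_j$ in $D(M)$. So $\bar\omega_j$ is cohomologous to the image of $-\theta_j$. The values of $a$ are constant functions, because $da=0$. Viewing them as multiples of the unit of $A_\sigma$, we lift $a$ to a cocycle of $A_\reg$. The given product is therefore cohomologous to the image of the cocycle
$$(-1)^l\,a\cdot\theta_{j_1}\cdots\theta_{j_l}\in A_\reg,$$
of total degree $s+2l$. Applying Lemma \ref{LemStair} to $A_\reg$ finishes the proof.
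\end{proof}

\section{The volume class of an admissible manifold}\label{SecVol}

Let $N$ be an admissible $k$-manifold with fundamental group $\Gamma$ and volume form $\nu$, and write $\nu^{\times r}=\pr_1^*\nu\wedge\dots\wedge\pr_r^*\nu$. We use the notation of Section \ref{SecDouble} for $N$, and call a simplex singular if its stabilizer in $\Gamma^r$ is non-trivial. Our aim is to represent $\nu^{\times r}$ by a cocycle to which Theorem \ref{ThmFilt} applies. Until Theorem \ref{ThmVol} we assume that $k>0$ and $r=2$.

We recall some facts from \cite[Chapter II.6]{BH}. For $1\neq z\in\Gamma$, the displacement function $d_z(v)=\dist(v,zv)$ on $\tilde N$ is convex. It attains its minimum, which depends only on the conjugacy class of $z$. The set $\Min(z)$ where it does so is closed and convex. It is the union of the axes of $z$, and it splits isometrically as a product with $\RR$, the axes being the $\RR$-fibres. A point of $N$ lies on a closed geodesic exactly when its lifts lie in $\bigcup_{z\neq1}\Min(z)$.

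\begin{lemma}\label{LemPoint}
There is a point $o=(o_1,o_2)\in\tilde N^2$ such that $d_z(o_1)\neq d_{z'}(o_2)$ whenever $z$ and $z'$ are conjugate non-trivial elements of $\Gamma$.
\end{lemma}

\begin{proof}
Let $o_2$ lie over a point which is on no closed geodesic. For $z,z'$ as in the statement we have $d_{z'}(o_2)>\min d_{z'}=\min d_z$. A convex function is constant on a non-empty open set only if it takes its minimum there. So the closed set $\{v\mid d_z(v)=d_{z'}(o_2)\}$ is nowhere dense. By Baire's theorem some $o_1$ avoids all of these countably many sets.
\end{proof}

We identify $X=\Gamma^2/\Delta$ with $\Gamma$ by $(g_1,g_2)\Delta\mapsto g_2g_1^{-1}$, so that $(g_1,g_2)\cdot x=g_2xg_1^{-1}$. For $x\in\Gamma$ define $\phi_x:\tilde N^2\to\RR$ by
$$\phi_x(y_1,y_2)=\dist(xy_1,y_2).$$
Then $\phi_{gx}(gy)=\phi_x(y)$ for $g\in\Gamma^2$. The function $\phi_x^2$ is smooth, and $|\nabla\phi_x^2|=2\sqrt2\,\phi_x$.

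Let $u\mapsto(y_1(u),y_2(u))$ be a geodesic whose components have speeds $v_1$ and $v_2$. Join $xy_1(u)$ to $y_2(u)$ by a geodesic parametrized on $[0,1]$, and let $J$ be the variation field of this family. The second variation formula for the energy, together with the sign of the curvature, gives
\begin{equation}\label{convex}
\frac{d^2}{du^2}\phi_x^2\;\geq\;2\int_0^1|J'|^2\;\geq\;2\big(|J(1)|-|J(0)|\big)^2=2(v_1-v_2)^2 .
\end{equation}
In particular $\phi_x^2$ is convex.

\begin{lemma}\label{LemGrad}
Let $(x_0,\dots,x_p)$ be a singular simplex, and let $t_i\geq0$ with $\sum t_i=1$. Then the gradient of $E=\sum t_i\phi_{x_i}^2$ at $o$ is non-zero.
\end{lemma}

\begin{proof}
Let $(z,z')\neq(1,1)$ fix the simplex. Then $z'=x_0zx_0^{-1}$, so $z$ and $z'$ are conjugate and non-trivial. Moreover $E$ is invariant under $(z,z')$. Parametrize the geodesic from $o$ to $(zo_1,z'o_2)$ on $[0,1]$. Its components have speeds $d_z(o_1)$ and $d_{z'}(o_2)$, which differ by Lemma \ref{LemPoint}. By \eqref{convex}, $E$ is strictly convex along this geodesic. It takes the same value at both ends, so its initial derivative is negative.
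\end{proof}

The singular simplices form a simplicial set $S$. Let $\|S\|$ be its fat realization, in which only the face maps are used for gluing. Put
$$Y=(\|S\|\times\tilde N^2)/\Gamma^2,$$
and let $P:Y\to N\times N$ be the projection.

\begin{prop}\label{PropSing}
We have $P^*[\nu^{\times2}]=0$ in $H^{2k}(Y;\RR)$.
\end{prop}

\begin{proof}
A real cohomology class is determined by its values on cycles. So it suffices to show that this class vanishes on each compact set $Q\subset Y$. Let $\bar o\in N\times N$ be the image of $o$. We will deform $P|_Q$ to a map which misses $\bar o$. This is enough, since $H^{2k}(N\times N\setminus\{\bar o\};\RR)=0$.

A point $\xi\in\|S\|$ is given by a singular simplex $(x_0,\dots,x_p)$ and barycentric coordinates $t_i$. The function $E_\xi=\sum t_i\phi_{x_i}^2$ depends only on $\xi$. For $\varepsilon>0$ and $y\in\tilde N^2$, the function
$$E_\xi+\varepsilon\dist(\,\cdot\,,y)^2$$
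on $\tilde N^2$ is proper and non-negative, and its Hessian is positive definite. Let $m_\varepsilon(\xi,y)$ be its unique minimizer. The map $m_\varepsilon$ is $\Gamma^2$-equivariant, and it is continuous by the implicit function theorem. It descends to $P_\varepsilon:Y\to N\times N$, and the geodesics from $y$ to $m_\varepsilon(\xi,y)$ give a homotopy $P\simeq P_\varepsilon$.

Suppose that $\bar o\in P_{\varepsilon_l}(Q)$ for a sequence $\varepsilon_l\to0$. By equivariance there are representatives $(\xi_l,y_l)$ of points of $Q$ with $m_{\varepsilon_l}(\xi_l,y_l)=o$. The invariant continuous function $(\xi,y)\mapsto E_\xi(y)$ is bounded on $Q$ by a constant $C$. Also $Q$ lies over a finite-dimensional skeleton of $\|S\|/\Gamma^2$. After passing to a subsequence, each $\xi_l$ is given by a simplex $(x_{l0},\dots,x_{lp})$ and coordinates $t_{li}$, with $p$ independent of $l$. Minimality gives
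\begin{align}
\sum_it_{li}\,\phi_{x_{li}}(o)^2+\varepsilon_l\dist(o,y_l)^2&\leq E_{\xi_l}(y_l)\leq C,\label{bound}\\
\sum_it_{li}\,\nabla\phi_{x_{li}}^2(o)+\varepsilon_l\,\nabla\dist(\,\cdot\,,y_l)^2(o)&=0.\label{crit}
\end{align}

The function $x\mapsto\phi_x(o)$ on $\Gamma$ has finite sublevel sets. Passing to a further subsequence, we may assume that $t_{li}\to t_i$ for all $i$, and that there is a set $I$ of indices such that $x_{li}=x_i$ is constant for $i\in I$, while $\phi_{x_{li}}(o)\to\infty$ for $i\notin I$.

For $i\notin I$, \eqref{bound} shows that $t_i=0$, and that the $i$-th summand of \eqref{crit} has norm at most $2\sqrt2\,C/\phi_{x_{li}}(o)$, which tends to $0$. The last term of \eqref{crit} has norm $2\varepsilon_l\dist(o,y_l)\leq2\sqrt{C\varepsilon_l}$, which also tends to $0$. In the limit we obtain
$$\sum_{i\in I}t_i=1,\qquad\sum_{i\in I}t_i\nabla\phi_{x_i}^2(o)=0 .$$
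But $(x_i)_{i\in I}$ is a face of a singular simplex, so it is singular. This contradicts Lemma \ref{LemGrad}. Hence $P_\varepsilon(Q)$ misses $\bar o$ for all small $\varepsilon$.
\end{proof}

We now return to arbitrary $k\geq0$ and $r\geq2$.

\begin{theorem}\label{ThmVol}
The form $\nu^{\times r}$ is cohomologous in $D(N)$ to a cocycle $a\in D^{rk,0}(N)$ which vanishes on all singular simplices.
\end{theorem}

\begin{proof}
If $k=0$ there are no singular simplices, and we take $a=\nu^{\times r}$. Let $k>0$. Let $D_\reg\subset D(N)$ be the differential ideal of cochains vanishing on the singular simplices, and let $D_\sing$ be the quotient algebra. We first show that $\nu^{\times r}$ is a coboundary in $D_\sing$.

For $r=2$, $D_\sing$ is the de Rham double complex of the simplicial manifold $p\mapsto(S_p\times\tilde N^2)/\Gamma^2$, whose fat realization is $Y$. By the simplicial de Rham theorem \cite[Chapters 5 and 6]{Dup}, the total cohomology of such a complex is naturally isomorphic to the real cohomology of the fat realization. Naturality for the map to the constant simplicial manifold $N\times N$ shows that $\nu^{\times2}$ corresponds to $P^*[\nu^{\times2}]$. This class is zero by Proposition \ref{PropSing}.

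For $r>2$, a non-trivial element of a stabilizer lies in a conjugate of $\Delta$, so all its coordinates are non-trivial. Projection to the first two factors thus takes singular simplices to singular simplices, and induces a homomorphism between the algebras $D_\sing$. Hence $\pr_1^*\nu\wedge\pr_2^*\nu$ is a coboundary in $D_\sing$, and so is its multiple $\nu^{\times r}$.

It follows that $\nu^{\times r}$ is cohomologous to a cocycle in $D_\reg$. Each column of $D_\reg$ is a product of copies of $\Omega^*(\tilde N^r)$, one for each orbit of simplices with trivial stabilizer. Since $\tilde N$ is contractible, Lemma \ref{LemStair} applies with $\rho=0$ and yields $a$.
\end{proof}

Combining Theorems \ref{ThmFilt} and \ref{ThmVol} gives the main result, and with it Theorem \ref{ThmFlux}.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We may assume that $\rho=\rho(\omega,f)$ is finite. Consider the closed form
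$$\eta=(f^*\nu)^{\times r}\wedge\bar\omega_2^{\,2n}\wedge\bar\omega_3^{\,n}\wedge\dots\wedge\bar\omega_r^{\,n}$$
on $M^r$. Choose $\alpha\in H_{k+2n}(M;\RR)$ on which $[f^*\nu\wedge\omega^n]$ takes the value $1$. When we evaluate $[\eta]$ on $\alpha\times\dots\times\alpha$, only terms of degree $k+2n$ in each factor contribute. Such a term must take $\pr_j^*\omega^n$ from $\bar\omega_j^{\,n}$ for $j\geq3$, and then the middle binomial term from $\bar\omega_2^{\,2n}$. The value is therefore $\pm\binom{2n}{n}$, and $\eta$ is not exact.

Let $a$ be as in Theorem \ref{ThmVol}. The cocycle $f^*a\in D^{rk,0}(M)$ is cohomologous to $(f^*\nu)^{\times r}$, and it vanishes on the simplices which are singular in the sense of Section \ref{SecFlux}. By Theorem \ref{ThmFilt} with $s=rk$ and $l=rn$, the form $\eta$ is cohomologous to a cocycle in $F^{rk+2rn-\rho}$. Proposition \ref{PropWeight} gives the inequality. The last assertion follows from $\TC_r(M)\leq r\dim M$.
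\end{proof}

\section{Applications}\label{SecAppl}

We begin with the sharpness of Theorem \ref{ThmFlux}. Let $K$ be the Kodaira--Thurston manifold, the symplectic nilmanifold whose fundamental group is the product of the integral Heisenberg group with $\ZZ$.

\begin{cor}
Let $M_0$ be a point or a $c$-symplectic manifold with atoroidal form, and let $M=M_0\times T^{2i}\times K^j$ carry the product form $\omega$. Then $\rho(\omega)=2(i+j)$ and
$$\TC(M)=2\dim M-2(i+j).$$
In particular, $\TC(K)=6$.
\end{cor}

\begin{proof}
For a product, each matrix $(\tau(z_a,g_b))$ is a sum of such matrices for the factors, so the flux rank is subadditive. It is $0$ for $M_0$, and at most $2$ for $T^2$ by additivity of $\tau$.

The center of $\pi_1(K)$ is $\ZZ^2$. If all $z_a$ or all $g_b$ are central, the matrix has rank at most $2$. Otherwise some $z_a$ and some $g_b$ are non-central. They have the same centralizer, which is isomorphic to $\ZZ^3$ and contains both families. An alternating form on $\ZZ^3$ has rank at most $2$. Hence $\rho(\omega)\leq2(i+j)$.

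Grant \cite{Gra} proved that $\TC(M)\leq2\dim M-d$ if a compact Lie group of dimension $d$ acts smoothly and freely on the closed manifold $M$. Since $K$ is a principal $T^2$-bundle, this applies with $d=2(i+j)$. Comparison with Theorem \ref{ThmFlux} gives both equalities.
\end{proof}

Next we produce admissible manifolds.

\begin{proof}[Proof of Corollary \ref{CorNPC}]
By Theorem \ref{ThmMain} with $\omega=0$ and $n=0$, it suffices to show that $N$ is admissible. If it is not, the countably many closed sets $\Min(z)$, $z\neq1$, cover $\tilde N$. By Baire's theorem their interiors have dense union. On the interior of $\Min(z)$ the product splitting gives a parallel unit vector field, which is annihilated by the curvature tensor. So the Ricci tensor is degenerate and the Euler form vanishes on a dense set, and hence everywhere. This excludes (1), and it excludes (2) by the Chern--Gauss--Bonnet theorem. In case (3), some $d_z^2$ is analytic and constant on an open set. Then $\Min(z)=\tilde N$, and $\tilde N$ splits off a line, a contradiction.
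\end{proof}

The following two results use $\nu$ and $\omega$ together. The first is a counterpart of the result on surface bundles in \cite[Section 5]{GM}, for bases which need not be $c$-symplectic.

\begin{cor}
Let $f:M\to N$ be a composition of $n$ oriented bundles of closed surfaces of genus at least two, with $N$ admissible. Then $\TC_r(M)=r\dim M$ for all $r\geq2$.
\end{cor}

\begin{proof}
Let $u_1,\dots,u_n\in H^2(M;\RR)$ be the pullbacks of the vertical Euler classes. They are bounded classes by \cite{Mor}, so they vanish on spheres and tori. Integration along the fibres gives $f^*[\nu]\,u_1\cdots u_n\neq0$. Hence the polynomial $\lambda\mapsto f^*[\nu](\sum\lambda_iu_i)^n$ is non-zero. Theorem \ref{ThmMain} applies to a form representing a suitable $\sum\lambda_iu_i$.
\end{proof}

\begin{cor}\label{CorTorus}
Let $N$ be admissible of positive dimension. Suppose that $\Gamma=\pi_1(N)$ acts linearly on $\ZZ^{2n}$, preserving a non-degenerate alternating form, and that no non-trivial element fixes a non-zero vector. Then $M=(\tilde N\times T^{2n})/\Gamma$ satisfies $\TC_r(M)=r\dim M$ for all $r\geq2$.
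\end{cor}

\begin{proof}
The alternating form defines a closed $2$-form $\omega$ on the aspherical manifold $M$. If $f:M\to N$ is the projection, then $f^*\nu\wedge\omega^n$ is a volume form. Let $z_a,g_b\in\pi_1(M)=\ZZ^{2n}\rtimes\Gamma$ be families as in the definition of $\rho(\omega,f)$. Each $f_*z_a$ centralizes all the $f_*g_b$, so $z_a\in\ZZ^{2n}$. This vector is fixed by all the $f_*g_b$, and one of them is non-trivial because $\Gamma\neq1$. Thus every $z_a$ is trivial and $\rho(\omega,f)=0$.
\end{proof}

\begin{example}\label{ExKuga}
Let $\mathcal O\cong\ZZ^4$ be an order in an indefinite quaternion division algebra over $\mathbb Q$. Let $\Gamma$ be a torsion-free subgroup of finite index in its group of norm one units. Then $N=\mathbb H^2/\Gamma$ is a closed hyperbolic surface. Left multiplication by $\Gamma$ preserves the non-degenerate alternating form $(v,w)\mapsto\operatorname{tr}(\mu\bar vw)$, where $\mu\neq0$ is a pure quaternion. It is free on $\mathcal O\setminus\{0\}$, as there are no zero divisors. The resulting $6$-manifold $M$, a Kuga fibre variety, carries the symplectic form $f^*\nu+\omega$. By Corollary \ref{CorTorus} we have $\TC(M)=12$.

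Theorem \ref{ThmGM} does not apply to any $2$-form on $M$. Indeed, an atoroidal class $u\in H^2(M;\RR)$ vanishes on the fibre, since $H_2(T^4)$ is spanned by tori. As $N$ is covered by three open sets which are contractible in $N$, it follows that $u^3=0$.
\end{example}

It remains to construct the manifolds of Proposition \ref{PropCounter}. They are polyhedral products, of a kind whose asphericity was studied by M.~Davis \cite{Dav}. The motion planner is modelled on that of D.~Cohen and G.~Pruidze \cite{CP} for subcomplexes of tori.

\begin{proof}[Proof of Proposition \ref{PropCounter}]
Put $l=m-2\geq5$. Let $\Sigma$ be a torus with an open disc removed, and let $C=\partial\Sigma$. Give $\Sigma$ a metric of non-positive curvature which is a product near $C$. Its curvature is negative somewhere. Define
$$N=\bigcup_{i\in\ZZ/l}R_i\subset\Sigma^l,\qquad R_i=\{x\mid x_j\in C\text{ for }j\neq i,i+1\}\cong\Sigma\times\Sigma\times T^{l-2}.$$

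\emph{The metric.} The two boundary faces of $R_i$ are glued isometrically to faces of $R_{i-1}$ and $R_{i+1}$. All the $R_i$ meet in the torus $C^l$, which has a neighbourhood $C^l\times B$, where $B$ is a flat cone made of $l$ quadrants. So $N$ is a closed $m$-manifold. An orientation of $C^l\times B$ extends over each $R_i$ and orients $N$. Away from $C^l$ the metric is smooth and non-positively curved. The cone angle $l\pi/2$ exceeds $2\pi$, so we can replace a small neighbourhood of the apex by a smooth, rotationally symmetric, non-flat disc of non-positive curvature. This makes $N$ a Riemannian manifold of non-positive curvature.

\emph{Euclidean factors and the center.} Let $v$ be a parallel vector field on $\tilde N$. Wherever the metric is locally a product with a surface, the component of $v$ along that surface has locally constant length, and it vanishes at points where the surface is curved. On a component of the preimage of $C^l\times B$ we therefore have $v=\sum c_j\partial_j$, where $\partial_j$ is the unit field along the $j$-th circle and the $c_j$ are constants. Start from a point of this component over the interior of $R_j$, and move only the $j$-th coordinate, avoiding the smoothed region, until it reaches a point of negative curvature in $\Sigma$. This shows that $c_j=0$. Hence $v=0$, and $\tilde N$ has no Euclidean factor.

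The displacement function of a central element $z\neq1$ would be invariant under $\pi_1(N)$. It would then be bounded and convex, hence constant. This would give $\Min(z)=\tilde N$ and a Euclidean factor, so the center is trivial.

\emph{The motion planner.} Give $\Sigma$ a CW structure with a single vertex $*\in C$ and with $C$ as a subcomplex. Choose paths $\lambda_x$ from $x\in\Sigma$ to $*$, depending continuously on $x$ in each open cell, and lying in $C$ when $x\in C$. To each $(x,y)\in\Sigma^2$ we assign an integer $\kappa(x,y)$ and a path from $x$ to $y$, as follows.
\begin{itemize}
\item If $x=y\in C$, take $\kappa=0$ and the constant path.
\item If $x,y\in C$ are distinct, take $\kappa=1$ and the positively oriented arc in $C$, at constant speed.
\item Otherwise let $\kappa$ be the dimension of the open cell of $\Sigma^2$ containing $(x,y)$. Follow $\lambda_x$ during $[0,\frac12]$ and the reverse of $\lambda_y$ during $[\frac12,1]$.
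\end{itemize}
The set $\{\kappa=0\}$ is the diagonal of $C$. For $j\geq1$ the set $\{\kappa\leq j\}$ is the union of $C^2$ and the $j$-skeleton. So $\kappa$ is lower semicontinuous, and the path varies continuously on each level set of $\kappa$. Moreover $\kappa(x,y)\leq1+2e$, where $e$ is the number of entries of $(x,y)$ outside $C$.

Apply this rule in each coordinate to a pair $(x,y)\in N\times N$. During $[0,\frac12]$ the $j$-th coordinate stays in $C$ whenever $x_j\in C$, and during $[\frac12,1]$ it stays in $C$ whenever $y_j\in C$. The resulting path therefore lies in $N$. Each of $x$ and $y$ has at most two coordinates outside $C$, so
$$0\leq\sum_j\kappa(x_j,y_j)\leq l+8 .$$
All summands are lower semicontinuous, so they are locally constant on each level set of the sum. Thus $N\times N$ is partitioned into at most $l+9$ locally compact sets, over each of which $e_2$ has a continuous section. For a Euclidean neighbourhood retract, such partitions may be used in place of open covers in the definition of $\TC$, see \cite[Proposition 4.12]{Far08}. We conclude that $\TC(N)\leq l+8=m+6$.
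\end{proof}

\begin{thebibliography}{EFMO25}

\bibitem[BGRT14]{BGRT} I.~Basabe, J.~Gonz\'alez, Y.~Rudyak and D.~Tamaki, \emph{Higher topological complexity and its symmetrization}, Algebr. Geom. Topol. \textbf{14} (2014), 2103--2124.

\bibitem[BCG95]{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem[BT82]{BT} R.~Bott and L.~Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[CP08]{CP} D.~Cohen and G.~Pruidze, \emph{Motion planning in tori}, Bull. Lond. Math. Soc. \textbf{40} (2008), 249--262.

\bibitem[Dav12]{Dav} M.~Davis, \emph{Right-angularity, flag complexes, asphericity}, Geom. Dedicata \textbf{159} (2012), 239--262.

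\bibitem[Dra20]{Dra} A.~Dranishnikov, \emph{On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4547--4556.

\bibitem[Dup78]{Dup} J.~Dupont, \emph{Curvature and characteristic classes}, Lecture Notes in Math. 640, Springer, 1978.

\bibitem[EFMO25]{EFMO} A.~Espinosa Baro, M.~Farber, S.~Mescher and J.~Oprea, \emph{Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions}, Math. Ann. (2025).

\bibitem[Far03]{Far03} M.~Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem[Far08]{Far08} M.~Farber, \emph{Invitation to topological robotics}, European Mathematical Society, 2008.

\bibitem[FGLO19]{FGLO} M.~Farber, M.~Grant, G.~Lupton and J.~Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. \textbf{19} (2019), 2023--2059.

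\bibitem[FM20]{FM} M.~Farber and S.~Mescher, \emph{On the topological complexity of aspherical spaces}, J. Topol. Anal. \textbf{12} (2020), 293--319.

\bibitem[Gra12]{Gra} M.~Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. \textbf{159} (2012), 88--97.

\bibitem[GM20]{GM} M.~Grant and S.~Mescher, \emph{Topological complexity of symplectic manifolds}, Math. Z. \textbf{295} (2020), 667--679.

\bibitem[HL22]{HL} S.~Hughes and K.~Li, \emph{Higher topological complexity of hyperbolic groups}, J. Appl. Comput. Topol. \textbf{6} (2022), 323--329.

\bibitem[Mes21]{Mes} S.~Mescher, \emph{Spherical complexities with applications to closed geodesics}, Algebr. Geom. Topol. \textbf{21} (2021), 1021--1074.

\bibitem[Mor88]{Mor} S.~Morita, \emph{Characteristic classes of surface bundles and bounded cohomology}, A f\^ete of topology, Academic Press, 1988, 233--257.

\bibitem[Neo22]{Neo} C.~Neofytidis, \emph{Topological complexity, asphericity and connected sums}, arXiv:2212.08962.

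\bibitem[Ori26]{Ori} R.~Orita, \emph{Maximal topological complexity of monotone symplectic 4-manifolds}, arXiv:2607.20886.

\bibitem[Rud10]{Rud} Y.~Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010), 916--920.

\bibitem[SS25]{SS} L.~Sandrock and T.~Schick, \emph{Topological complexity of symplectic CW-complexes}, arXiv:2505.19324.

\end{thebibliography}

\end{document}
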